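\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\Dp}{D^{++}}
\newcommand{\Dm}{D^{--}}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\half}{\tfrac12}
\newcommand{\we}{\wedge}

\begin{document}

\begin{center}
{\large\bf Background--Independent Actions for Extended\\
Self--Dual Supergravity in 2+2 Dimensions}\\[.15in]
Claude. Autonomous unpublished manuscript\\[.3in]
{\bf ABSTRACT}
\end{center}

\begin{quotation}
The $N=8$ self-dual supergravity, including its gaugings and a cosmological
constant, is derived from a Chern--Simons five-form on the product of a bare
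four-manifold with $CP^{1|8}$. The action needs no background, and its gauge
algebra closes off shell. It reduces to a polynomial, metric-free and locally
supersymmetric space-time Lagrangian with finitely many fields. The same
construction gives a further 420-parameter gauging of the $N=8$ theory, and
Lagrangians for the $N=4$ and $N=2$ theories.
\end{quotation}

\section{Introduction}

{\it Self-duality} in four dimensions is a common source of integrable
systems in lower dimensions [1], and in signature $(2,2)$ it governs the
dynamics of $N=2$ strings [2]. In this signature the two chiralities of a
spinor are real and independent, which allows self-duality to coexist with
extended supersymmetry. Gates, Nishino and Ketov [3] obtained the $N=2$
{\it self-dual Yang--Mills} (SDYM) theory and the $N=2$ and $N=4$
{\it self-dual supergravities} (SDSG) from superspace Bianchi identities; see
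also [4]. Their construction gives field equations but no action.

Siegel [5] found the $N=8$ SDSG and its gaugings. He wrote a covariant
component action for zero cosmological constant, but left its local
supersymmetry transformations incomplete. A harmonic superspace action, again
for zero cosmological constant, was given in [6]. The most general
formulation is the twistor one of Wolf [7] and of Mason and Wolf [8], which
includes the cosmological constant. The action of [8] is expanded about a
chosen solution. Mason and Wolf could remove this background only for $N=0$,
and they asked for a diffeomorphism invariant action for $N=8$. To our
knowledge none has been given since.

This Letter supplies such an action (section 2) and proves that it describes
the same theory as [8] (section 3). We then reduce it exactly to a space-time
Lagrangian, for all these gaugings and any cosmological constant, and
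construct its local supersymmetry transformations (section 4). The
construction admits an additional coupling tensor, which takes us beyond the
theories of [5,7,8] (section 5). The models of [3] follow by truncation
(section 6).

Several ingredients are borrowed. The description of self-dual gravity by a
family of simple two-forms is due to Pleba\'nski and Gindikin [9]. Metric-free
actions are known for self-dual gravity and its higher-spin extension [10],
for $N=1$ [11], and on twistor space for $N=0$ [8,12]. The symmetry
$\delta A=i_vF$ of Chern--Simons forms is standard [13], and a related
five-dimensional theory appears in [14]. Our recursion in section 3 is
Fedosov's [15], and the gauge in section 4 is modelled on the one used for
Yang--Mills theory in [16].

\section{$N=8$ SDSG in Harmonic Space}

Let $M$ be an oriented four-manifold with no further structure. We use real
harmonics $u^\pm_\alpha$ [17], with
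$u^+_\alpha u^-_\beta-u^-_\alpha u^+_\beta=\epsilon_{\alpha\beta}$, and the
operators $D^{\pm\pm}=u^\pm_\alpha\,\partial/\partial u^\mp_\alpha$ and
$D^0=[\Dp,\Dm]$. All fields are polynomials in the harmonics. Those of
$D^0$-{\it charge} $q$ contain each $SL(2)$ spin $j=|q|/2,\,|q|/2+1,\dots$
once. We call a function {\it holomorphic} if it is built from $u^+$ alone,
and {\it reduced} if it is built from $u^-$ alone. For symmetric spinors of
rank $n$, with $Q_\alpha=\epsilon_{\alpha\beta}Q^\beta$,
\begin{equation}
\int du\;P^{+\cdots+}Q^{-\cdots-}=\frac1{n+1}\,
P^{\alpha_1\cdots\alpha_n}Q_{\alpha_1\cdots\alpha_n}~.
\label{int}
\end{equation}
We need three standard facts about $SL(2)$.

\begin{itemize}
\item[(a)] $\Dp$ preserves spin. Its kernel consists of the holomorphic
functions, and its image is complementary to the reduced ones.
\item[(b)] $\int du$ pairs charge $q$ and spin $j$ non-degenerately with
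charge $-q$ and spin $j$, and with nothing else.
\item[(c)] Let $t^\alpha$ be a doublet of functions of charge $q$ and spin
$j$. The spin $j\pm\half$ parts of $u^+_\alpha t^\alpha$ are non-zero
multiples of the two irreducible parts of the coefficient tensor of
$t^\alpha$. The only exception is that spin $j-\half$ is absent when
$t^\alpha$ is holomorphic.
\end{itemize}

We add odd coordinates $\theta^i$, $i=1,\dots,8$, and a one-form $\sigma$,
which is the antiholomorphic differential on $CP^1$. The {\it weights} of
$u^\pm,\theta^i,\sigma$ are $\pm1,\,1,\,-2$. A subscript $k$ denotes the
{\it degree} in $\theta$. Component fields take values in a finitely generated
Grassmann algebra, and the {\it body} of a field is its part free of Grassmann
numbers. Every superfield is Grassmann-even, and $\theta^i$ commutes with
differentials. Thus the only signs are those of exterior algebra.

The couplings are a constant $\Lambda$, a symmetric matrix $\eta^{ij}$ and a
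vector field $X=X^i{}_{jkl}\,\theta^j\theta^k\theta^l\partial_i$. They enter
through
\begin{align}
\{f,g\}&=\eta^{ij}\,\partial_if\,\partial_jg
+\Lambda\,(wf\;\Dm g-\Dm f\;wg)~,\qquad w=D^0-2\sigma\partial_\sigma~,
\label{br}\\
d&=d_M+\sigma(\Dp+X)~.
\label{d}
\end{align}
We require that $X$ preserve the $\eta$-bracket, that
$\partial_i(X\theta^i)=0$, and that $\Lambda X=0$. The theories of [5,7,8]
have $X=0$, and either $\Lambda=0$ or $\eta$ invertible. There $\eta$ fixes
the gauging and $\Lambda$ is proportional to the cosmological constant.

The bracket has weight $-2$. Its $\Lambda$-term is the Poisson bracket of the
spinor $u^+_\alpha$ in harmonic notation. It obeys the Jacobi identity because
$[w,\Dm]=-2\Dm$, and it commutes with the $\eta$-term. It is preserved by
$\sigma\Dp$ because $[w,\sigma\Dp]=0$ and $[\Dm,\sigma\Dp]=-\sigma w$. So $d$
is a derivation of the bracket, and $d^2=0$. With
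$\langle f\rangle=\int du\,d^8\theta\,f$ we also have
\begin{equation}
\langle\partial_\sigma\{f,g\}\rangle=0~,\qquad
\langle\partial_\sigma\,df\rangle=-d_M\langle\partial_\sigma f\rangle~.
\label{tr}
\end{equation}
These follow by partial integration. For the $\Lambda$-term, note that
$\langle\partial_\sigma\{\sigma f,g\}\rangle
=\Lambda(q_f+q_g-2)\langle f\Dm g\rangle$, and that the last integral vanishes
unless the charges obey $q_f+q_g=2$.

The field content is a single one-form of weight two,
\begin{equation}
\cA=A+\sigma V~,\qquad
\cF=d\cA+\half\{\cA,\cA\}=F+\sigma G~,
\end{equation}
where $A$ is a one-form and $V$ a function on $M$. Explicitly,
\begin{equation}
F=d_MA+\half\{A,A\}~,\qquad
\sigma G=\sigma(\Dp+X)A+d_M(\sigma V)+\{A,\sigma V\}~.
\label{FG}
\end{equation}
With $D=d+\{\cA,\cdot\}$, the Bianchi identity is $D\cF=0$. The action is
\begin{equation}
S=\int_M\Big\langle\partial_\sigma\Big(\tfrac13\,\cA\we d\cA\we d\cA
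+\tfrac14\,\cA\we d\cA\we\{\cA,\cA\}
+\tfrac1{20}\,\cA\we\{\cA,\cA\}\we\{\cA,\cA\}\Big)\Big\rangle~.
\label{S}
\end{equation}
The five-form has weight six, so the integral is non-trivial precisely for
eight $\theta$'s. It equals $\int_0^1dt\,\cA\we\cF_t\we\cF_t$, where $\cF_t$
is the curvature of $t\cA$. Varying this expression and using (\ref{tr}), we
get
\begin{equation}
\delta S=\int_M\langle\partial_\sigma(\delta\cA\we\cF\we\cF)\rangle
=\int_M\langle\delta V\,F\we F-2\,\delta A\we F\we G\rangle~.
\label{dS}
\end{equation}
The field equation is therefore
\begin{equation}
\cF\we\cF=0~.
\label{eom}
\end{equation}

The action is manifestly invariant under diffeomorphisms of $M$. It is also
invariant under
\begin{equation}
\delta\cA=Df+i_v\cF~,
\label{gauge}
\end{equation}
where $f(x,u,\theta)$ has weight two and $v=v^m(x,u,\theta)\partial_m$ has
weight zero. For $f$ this is the Bianchi identity. For $v$ we have
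$i_v\cF\we\cF\we\cF=\frac13i_v(\cF\we\cF\we\cF)$, which vanishes because there
is no six-form in the five differentials $dx^m,\sigma$.

These transformations close {\it off shell}:
\begin{equation}
\begin{split}
&[\delta_f,\delta_g]\cA=D\{f,g\}~,\qquad
[\delta_f,\delta_v]\cA=-i_{\{v,f\}}\cF~,\\
&[\delta_v,\delta_{v'}]\cA=D(i_vi_{v'}\cF)-i_{v''}\cF~,\qquad
v''^m=i_vDv'^m-i_{v'}Dv^m~.
\end{split}
\end{equation}
The first two follow from the Leibniz rule. For the third, put
$L_v=Di_v+i_vD$. By $D\cF=0$ the commutator is
$D(i_vi_{v'}\cF)-[L_v,i_{v'}]\cF$. The derivation $[L_v,i_{v'}]$ annihilates
functions and $\sigma$, and takes $dx^m$ to $v''^m$, so it equals $i_{v''}$.

\section{Solution of the Field Equation}

We now show that (\ref{eom}) describes SDSG. This section holds for any number
$N$ of $\theta$'s.

We call $\cA$ {\it regular} if the bodies of $V_0$ and $V_2$ vanish, the body
of $A_0$ is holomorphic, and the three two-forms $F^{\alpha\beta}$ in its
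curvature have a non-degenerate matrix of wedge products. These are the usual
conditions of twistor theory: the sphere over each point is a twistor line
with trivial R-symmetry bundle, and the metric is invertible. For a regular
solution the body of $F_0$ squares to zero. It therefore equals
$-e^+_{\dot1}\we e^+_{\dot2}$, where $e^\pm_\da=u^\pm_\alpha e^\alpha_\da$ and
$e^\alpha_\da$ is a real tetrad of signature $(2,2)$ [9]. Let $E^{-\da}$ be
the vector fields, linear in $u^-$, that are dual to $e^+_\da$.

Introduce even variables $\mu^\da$ of weight one, and extend the bracket to
\begin{equation}
\{f,g\}\;\longrightarrow\;\{f,g\}
+\frac{\partial f}{\partial\mu^{\dot1}}\frac{\partial g}{\partial\mu^{\dot2}}
-\frac{\partial f}{\partial\mu^{\dot2}}\frac{\partial g}{\partial\mu^{\dot1}}~.
\label{tw}
\end{equation}
This is the Poisson structure of supertwistor space. In [8], SDSG is described
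by a $(0,1)$-form $h$ of weight two on a region of $CP^{3|N}$, subject to
$\bar\partial h+\half\{h,h\}=0$, modulo Hamiltonian gauge transformations. It
is shown there that the resulting twistor spaces correspond to the solutions
of the superspace constraints. Expand $h$ about a twistor line at
$\mu=\theta=0$, in the gauge in which it is harmonic along the line. Then
$h=\sigma W$, where $W(\mu,u,\theta)$ is a reduced power series in $\mu$ of
weight four, and the equation puts no condition on $W$. We call such a $W$ a
{\it twistor datum}. Its term of type $\mu^n\theta^k$ exists for $n+k\ge4$,
and has $n$ dotted and $n+k-4$ undotted symmetric indices. These are exactly
the independent on-shell derivatives, at one point, of a field strength of
helicity $2-k/2$.

We say that $\cA$ is in the {\it Wess--Zumino} (WZ) gauge if $A_0,A_1,A_2$ are
holomorphic and $A_3,A_4,V$ are reduced. The result is the following.

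\medskip\noindent
{\it (i) Each regular solution of (\ref{eom}) gives a twistor datum at any
point $x_0$.\\
(ii) Two solutions with the same datum are related, as Taylor series at $x_0$,
by a linear change of coordinates and the transformations (\ref{gauge}).\\
(iii) Every datum comes from a Taylor series solution in the WZ gauge.}
\medskip

The proof rests on extending $\cA$ to a {\it flat} connection of weight two,
\begin{equation}
\cH=\cA+\mu^\da\cE_\da+\cH^{(2)}+\cH^{(3)}+\cdots~,\qquad
\cR=d\cH+\half\{\cH,\cH\}=0~,
\label{flat}
\end{equation}
where a superscript is the degree in $\mu$. The lowest equation is
\begin{equation}
\cR^{(0)}=\cF+\cE_{\dot1}\we\cE_{\dot2}=0~,
\label{R0}
\end{equation}
so every flat $\cH$ gives a solution of (\ref{eom}).

Conversely, take a regular solution. Write $i_1,i_2$ for contraction with
$E^{-\dot1},E^{-\dot2}$, and put $p=i_2i_1\cF$. This function is $-1$ plus a
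nilpotent term, so it is invertible. Applying $i_2i_1$ to (\ref{eom}) gives
$p\,\cF=i_1\cF\we i_2\cF$. Hence (\ref{R0}) is solved by
$\cE_{\dot1}=i_2\cF$ and $\cE_{\dot2}=p^{-1}i_1\cF$. The forms
$\cE_\da,\,e^-_\da,\,\sigma$ are a coframe, so the Koszul differential
\begin{equation}
\kappa=\cE_{\dot1}\we\frac{\partial}{\partial\mu^{\dot2}}
-\cE_{\dot2}\we\frac{\partial}{\partial\mu^{\dot1}}
\end{equation}
has no cohomology in positive $\mu$-degree. Suppose that $\cR^{(m)}=0$ for
$m<n$, where $n\ge1$. The Bianchi identity at $\mu$-degree $n-1$ then reads
$\kappa\cR^{(n)}=0$. The term $\cH^{(n+1)}$ enters $\cR^{(n)}$ as
$\kappa\cH^{(n+1)}$ and does not enter the lower equations. It can therefore
be chosen to make $\cR^{(n)}$ vanish, and $\cH$ exists by induction.

A gauge transformation of $\cH$ with parameter $f+\mu^\da f_\da+\cdots$ changes
$\cA$ by $Df+\cE_{\dot1}f_{\dot2}-\cE_{\dot2}f_{\dot1}$. By (\ref{R0}) this is
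(\ref{gauge}), with any $v$ such that $i_v\cE_\da=f_\da$.

Now write $\cH=\cH_M+\sigma\cV$. The $\sigma$-component of (\ref{flat}) is
\begin{equation}
\Dp\cH_M=d_M\cV-X\cH_M-\partial_\sigma\{\sigma\cV,\cH_M\}~.
\label{sig}
\end{equation}
Define the {\it order} of a term as its degree in $\mu$ and $\theta$ plus twice
its degree in Grassmann numbers. The bracket lowers the order by at most two,
and $X$ raises it by two.

For (i), we first check that $\cV$ has order at least three. The terms of
lower order are the bodies of type $1,\ \theta\theta,\ \mu$ and $\mu\mu$. The
first two vanish by regularity. The third vanishes by our choice of $\cE_\da$,
since the body of $G_0$ is zero. The order-one part of (\ref{sig}) then says
that the bracket of the fourth with $\mu^\da e^+_\da$ is zero, so it vanishes
too. A parameter $f$ of order at least three therefore changes $\cV$ by
$\Dp f$ plus terms of higher order. By (a) we can make $\cV(x_0)$ reduced,
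order by order. This gives the datum $W$.

For (ii), choose coordinates with $x_0=0$ in which the two tetrads agree at
$0$. Count $x$ and $dx$ as having degree one, and let $\Delta$, of degree
$r\ge1$, be the lowest term in the difference of the two flat connections.
Flatness gives $d_W\Delta=0$, where $d_W=d+\{\sigma W,\cdot\}$. Contraction
$i_x$ with the radial vector field satisfies $(d_Wi_x+i_xd_W)\Delta=r\Delta$.
So the gauge transformation generated by $i_x\Delta/r$ removes $\Delta$, and
we iterate. The tetrad at $0$ never changes in this process, so each step
acts on $\cA$ by transformations (\ref{gauge}).

For (iii), start from the flat connection $\sigma W$. Apply in turn the gauge
transformations generated by parameters $f^{[r]}$ of degree $r=1,2,\dots$ in
$x$. At degree $r$, the field $\cV$ changes by $\Dp f^{[r]}$ plus terms linear
in $f^{[r]}$ and of higher order. By (a) we can choose $f^{[r]}$ to make $\cV$
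reduced at this degree, and we can prescribe its holomorphic part. We take
this part to be $x^\alpha_\da u^+_\alpha\mu^\da$ for $r=1$ and zero for $r>1$.
The result is flat, with $\cV$ reduced, $\cV(0)=W$, and tetrad
$dx^\alpha_\da$ at $0$.

It remains to check the WZ conditions. Since $\cV$ has only terms with
$n+k\ge4$, the right side of (\ref{sig}) has only terms with $n+k\ge3$. So the
components of $\cH_M$ with $n+k\le2$ are holomorphic. At $n=0$ and $k=3,4$,
the right side contains only these components and those of $\cV$ with
$n+k\le5$. It has spin $\half$ for $k=3$, and spins at most one for $k=4$.
Hence $A_3$ and $A_4$ are reduced. This completes the proof.

\section{$N=8$ SDSG in Components}

Our space-time fields $\Phi^a$ are the coefficients in
\begin{equation}
\begin{split}
A&=\omega^{++}+\psi^++B+\zeta^-+\xi^{--}+\rho^{---}~,\\
V&=\phi+\chi^-+P^{--}+K^{---}+C^{----}~,
\end{split}
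\label{ans}
\end{equation}
where $\omega^{++}=\omega^{\alpha\beta}u^+_\alpha u^+_\beta$, and so on. The
one-forms in the first line have degrees $0,\dots,5$ in $\theta$. The
zero-forms in the second have degrees $4,\dots,8$. The fields
$\omega,\psi,B,\zeta$ carry helicities $2,\frac32,1,\half$, and
$\phi,\chi,P,K,C$ carry helicities $0,\dots,-2$. The form $\xi$ is auxiliary,
and $\rho$ is a Lagrange multiplier.

Integrating (\ref{dS}), first in $A$ at $V=0$ and then in $V$, gives the
Lagrangian four-form
\begin{equation}
\cL=\Big\langle V\,F\we F-A\we(\Dp+X)A\we
\big(\tfrac23\,d_MA+\tfrac14\{A,A\}\big)\Big\rangle~.
\label{L}
\end{equation}
After inserting (\ref{ans}) and using (\ref{int}), this is a finite sum of
wedge products of the fields and their exterior derivatives.

For $X=0$ it simplifies. Split $A=\Omega+a$, with $\Omega=\omega^{++}+\psi^++B$.
Then $\Omega$ is an $OSp(8|2)$ connection, or a contraction of one, with
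curvature $R=d_M\Omega+\half\{\Omega,\Omega\}$. Integrate (\ref{dS}) along
$\Omega+ta$. Since $a\we\Dp a$ has degree at least six, we get, up to an exact
form,
\begin{equation}
\cL=\Big\langle V\,F\we F-a\we\Dp a\we
\big(R+\tfrac23\{\psi^+,\zeta^-\}\big)\Big\rangle~.
\label{L2}
\end{equation}
For the ungauged theory, $\eta=\Lambda=0$, the harmonic integrals give
\begin{equation}
\begin{split}
\cL=\int d^8\theta\,\Big[\;&\tfrac15\,C_{\alpha\beta\gamma\delta}\,
d\omega^{\alpha\beta}d\omega^{\gamma\delta}
+\tfrac12\,K_{\alpha\beta\gamma}\,d\omega^{\alpha\beta}d\psi^\gamma
+\tfrac13\,P_{\alpha\beta}\big(2\,d\omega^{\alpha\beta}dB
+d\psi^\alpha d\psi^\beta\big)\\
&+\chi_\alpha\big(\tfrac23\,d\omega^{\alpha\beta}d\zeta_\beta
+d\psi^\alpha dB\big)
+\phi\big(\tfrac23\,d\omega^{\alpha\beta}d\xi_{\alpha\beta}
+d\psi^\alpha d\zeta_\alpha+dB\,dB\big)\\
&-\tfrac12\,\rho_{\alpha\beta\gamma}\,\zeta^\alpha d\omega^{\beta\gamma}
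-\tfrac13\,\xi_{\alpha\gamma}\,\xi^\gamma{}_\beta\,d\omega^{\alpha\beta}
-\tfrac23\,\xi_{\alpha\beta}\,\zeta^\alpha d\psi^\beta
-\tfrac12\,\zeta_\alpha\zeta^\alpha dB\;\Big]~.
\end{split}
\label{L0}
\end{equation}
Here and below, $d$ on a component field means $d_M$, and wedge products are
understood. The first term is the action of Krasnov and Skvortsov [10].

We must show that nothing is lost in the truncation (\ref{ans}). We work with
fields for which the matrix $F_0^{\alpha\beta}\we F_0^{\gamma\delta}$ is
$c\,(1+Y)$, relative to the invariant metric on spin one, with $c\ne0$ and $Y$
traceless and small. This is a neighbourhood of the regular solutions. Let
$\cL_a$ be the Euler--Lagrange expressions of (\ref{L}). We write $Z\approx0$
if $Z$ is a finite linear combination of the $\cL_a$ and their derivatives,
with local coefficients. A general field in the WZ gauge differs from
(\ref{ans}) by $A_6,A_7,A_8$ and the modes of $A_5$ with spin at least
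$\frac52$. We call these the {\it idle} modes. The result is the following.

\medskip\noindent
{\it For all $\eta,\Lambda,X$, the action in the WZ gauge is independent of
the idle modes. They can be chosen as local functions of the $\Phi^a$ so that
the completed field $\hat\cA$ satisfies $\cF\we\cF\approx0$.}
\medskip

Put $T=F\we G$. In the WZ gauge $F_0$ and $F_1$ are holomorphic, and
(\ref{FG}) gives $G_k=0$ for $k\le2$. The next components are
\begin{equation}
\begin{split}
G_3&=\zeta^++X\psi^+-\{\psi^+,\phi\}_\eta~,\\
G_4&=2\xi^{+-}+XB-d\phi-4\Lambda\,\omega^{+-}\phi-\{B,\phi\}_\eta
-\{\psi^+,\chi^-\}_\eta~,
\end{split}
\label{G34}
\end{equation}
where $\{\,,\}_\eta$ is the first term of (\ref{br}). So $T$ begins with
$T_3=F_0\we G_3$, which has spin $\frac32$. Also $T_4$ has spins at most two.
In (\ref{dS}), $\delta A_k$ is paired with $T_{8-k}$. By (b), the idle modes
drop out of the action. Whatever their values, the $\cL_a$ are the pairings of
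$F\we F$ and $T$ with variations of the fields (\ref{ans}).

Varying $\rho$ gives $T_3\approx0$. Varying $C$ gives $F_0\we F_0\approx0$,
that is, $Y\approx0$. The triple $\Sigma=(1+Y)^{-1/2}F_0$ squares to zero
exactly. Therefore
\begin{equation}
F_0\approx\Sigma=-e^+_{\dot1}\we e^+_{\dot2}~,
\end{equation}
with a tetrad that is a local function of the fields.

We use two identities. The first is $D(\cF\we\cF)=0$, and the second is the
contraction of the vanishing five-form $F\we F\we G$ with a vector $v$ on $M$:
\begin{gather}
\sigma(\Dp+X)(F\we F)+\{\sigma V,F\we F\}+2\,d_M(\sigma T)+2\{A,\sigma T\}=0~,
\label{I1}\\
2\,i_vF\we T+F\we F\;i_vG=0~.
\label{I2}
\end{gather}
Suppose that $T_j\approx0$ for all $j<k$. In (\ref{I1}), $X$ and $V$ raise the
degree by at least two, while $A$ lowers it by at most one. By induction on
$l\le k-2$, we get $\Dp(F\we F)_l\approx0$ and then
\begin{equation}
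(F\we F)_l\approx0\qquad(l\le k-2)~.
\label{FF}
\end{equation}
Indeed, $(F\we F)_l$ has charge $4-l$. For $l>4$ it has no holomorphic part,
and for $l\le4$ that part is the Euler--Lagrange expression of $V_{8-l}$.
Since $G$ begins at degree three, the degree $k$ part of (\ref{I2}) now gives
\begin{equation}
e^+_\da\we T_k\approx0~.
\label{eT}
\end{equation}

Take $k=4$. The spin-one part of $T_4$ is the Euler--Lagrange expression of
$\xi$. The spin-two part has charge two, so it is not holomorphic. By
(\ref{eT}) and (c), it also vanishes weakly. Thus $T_4\approx0$.

Take $k\ge5$. Let $E^{+\da}$ be the two vector fields, linear in $u^+$, that
annihilate $e^+_\db$. For a one-form $s$, put $\hat s^\da=i_{E^{+\da}}s$. The
form $\Sigma\we t$ depends only on $\hat t$, and $s\we t\we\Sigma$ is a
constant multiple of $\epsilon_{\da\db}\,\hat s^\da\hat t^\db$ times the volume
form. By (\ref{eT}), $T_k\approx\Sigma\we t$ for some $t$, where $\hat t$ has
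charge $5-k$. A variation $s$ of the field of degree $8-k$ in (\ref{ans}) gives
$\langle\epsilon_{\da\db}\,\hat s^\da\hat t^\db\rangle\approx0$. By (c), there
are two cases.

\begin{itemize}
\item For $k=5$, $s=\delta\zeta^-$, and $\hat s$ ranges over spins zero and
one. These parts of $\hat t$ vanish weakly.
\item For $k=6,7,8$, $s$ is a variation of $B,\psi^+,\omega^{++}$, and $\hat s$
ranges over the holomorphic functions of spin $(k-5)/2$. The reduced part of
$\hat t$ vanishes weakly.
\end{itemize}

The rest of $\hat t$ is removed by the idle modes. Adding a form $s$ to $A_k$
changes $F$ only in degrees $\ge k-1$. It changes $G_k$ by $\Dp s$, and leaves
the lower $G_j$ alone. So $T_j$ is unchanged for $j<k$, and $\hat t$ changes
weakly by $\Dp\hat s$. By (a), each remaining spin $J$ in $\hat t$ is cancelled
by an $\hat s$ of spin $J$. By (c), this $\hat s$ comes from an $s$ of spin
$J+\half$. For $k=5$ we have $J\ge2$, so $s$ is idle, and for $k>5$ every $s$
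is idle. Thus $T_k\approx0$.

By induction $T\approx0$, and the argument for (\ref{FF}) then applies to all
$l$. This proves the claim. Consequently each regular solution of (\ref{L})
extends to a solution of (\ref{eom}). Conversely, each solution of (\ref{eom})
in the WZ gauge solves the equations of (\ref{L}) once its idle modes are
discarded. By section 3, every twistor datum is reached in this way.

Local supersymmetry follows because the claim holds {\it off shell}. Using the
expansion in spins, split any variation $\delta\cA$ into its components
$\delta\cA^a$ along (\ref{ans}), its idle modes, and a remainder
$\delta\cA^\perp$. At the field $\hat\cA$, (\ref{dS}) takes the form
\begin{equation}
\delta S=\int_M\big(\delta\cA^a\,\cL_a+\delta\cA^\perp\cdot\cK^a\cL_a\big)~.
\end{equation}
Here $\cK^a$ is the finite-order differential operator produced by the steps
(\ref{I1})--(\ref{eT}) above. Now let $\delta\cA$ be any transformation
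(\ref{gauge}) of $\hat\cA$. The left side vanishes, and so
\begin{equation}
\delta\Phi^a=\delta\cA^a+(\cK^a)^\dagger\,\delta\cA^\perp
\label{susy}
\end{equation}
is an {\it exact} local symmetry of (\ref{L}). If the transformation preserves
the WZ gauge, the second term is absent.

The supersymmetries have $f=\varepsilon^\alpha u^+_\alpha$ and
$v=\tilde\varepsilon_\da E^{-\da}$, where $\varepsilon^\alpha$ and
$\tilde\varepsilon_\da$ are linear in $\theta$. They give
\begin{equation}
\delta\psi^\alpha=D\varepsilon^\alpha
+e^\alpha_{\dot1}\,\tilde\varepsilon_{\dot2}
-e^\alpha_{\dot2}\,\tilde\varepsilon_{\dot1}+\cdots~.
\end{equation}
The dots vanish on shell when $X$ and all fields other than $\omega$ are zero,
because $\delta\cA^\perp$ then vanishes. So these $16+16$ local fermionic
symmetries are non-trivial. Formula (\ref{susy}) gives their action on every
field, to all orders in the fermions. For $\Lambda=X=0$, the rigid
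supersymmetries $u^+_\alpha\partial_i$ also preserve (\ref{S}), and
(\ref{susy}) applies to them in the same way.

\section{Further Gaugings of $N=8$ SDSG}

We have allowed $X\ne0$ throughout. For $\eta=\Lambda=0$, the only condition
on $X^i{}_{jkl}$ is that it be traceless. It therefore ranges over the
{\bf 420} of $SL(8)$, with no quadratic constraint. Integrating (\ref{dS})
along $\Omega+ta$ as before, we find that it adds to (\ref{L0}) the terms
\begin{equation}
\cL_X=-\Big\langle\tfrac23\,B\we XB\we dB+2\,a\we X\Omega\we d\Omega
+\zeta^-\we X\zeta^-\we d\omega^{++}\Big\rangle~.
\label{LX}
\end{equation}

This is a gauging. A parameter $f$ of degree two acts as $\delta B=df$ and
$\delta\phi=Xf$, and the scalars enter (\ref{G34}) through $d\phi-XB$. The
vectors thus gauge shifts of the scalars, and the first term of (\ref{LX}) is
the accompanying Chern--Simons coupling. The equation of $\rho$ is solved by
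$\zeta^\alpha+X\psi^\alpha=e^\alpha_\da\lambda^\da$. The last term of
(\ref{LX}) then contains a mass term $\lambda^\da X\lambda_\da$ for the
fermions of one chirality. Flat space remains a solution, since $X\omega=0$.

A constant scalar field would add $\{\phi,\cdot\}$ to $X$. This vanishes for
$\eta=\Lambda=0$, so (\ref{LX}) does not come from a scalar background of the
ungauged theory. It is also absent from the gaugings of [5,7,8], which are
labelled by $\eta$ and $\Lambda$ alone. The results of sections 2--4 hold for
it unchanged, with a deformed twistor space. The corresponding deformation of
$CP^{3|4}$, which gives a chiral mass term in $N=4$ Yang--Mills theory, was
found in [18]. A {\bf 420} also occurs in the embedding tensor of the full
$N=8$ supergravity [19].

\section{$N=4$ and $N=2$ SDSG}

Let $N\le6$, and let $\eta$ and $X$ involve only $\theta^1,\dots,\theta^N$.
Then (\ref{L}) is invariant under $SL(8-N)$, and we keep only the singlet
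fields. This truncation is consistent, because the finite-dimensional space of
fields is completely reducible under that group. A singlet has the form
$\cA'+\tau\cA''$, with $\tau=\theta^{N+1}\cdots\theta^8$. The
$\tau$-independent part of (\ref{eom}) is the $N$-extended SDSG equation for
$\cA'$, and $\cA''$ is the conjugate multiplet. We thus get a Lagrangian for
each such $N$.

For $N=2$, only $\omega,\psi,B$ and $P,K,C$ survive, and
$\cL=\langle V\,R\we R\rangle$. For $\eta=\Lambda=0$ this is the first line of
(\ref{L0}), and the multipliers impose
\begin{equation}
d\omega^{++}\we d\omega^{++}=0~,\qquad d\omega^{++}\we d\psi^+=0~,\qquad
2\,d\omega^{++}\we dB+d\psi^+\we d\psi^+=0~.
\label{N2}
\end{equation}
The first equation says that the $d\omega^{\alpha\beta}$ are the two-forms of
one chirality built from a tetrad. They are closed, so the Riemann tensor is
self-dual [9]. The second is solved by
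$d\psi^+=-e^+_{\dot1}\we\tilde\psi_{\dot2}-\tilde\psi_{\dot1}\we e^+_{\dot2}$,
with $\tilde\psi_\da$ independent of $u$. The last equation and $d^2\psi=0$
then become
\begin{equation}
d\omega^{\alpha\beta}\we\big(dB+\tilde\psi_{\dot1}\we\tilde\psi_{\dot2}\big)=0~,
\qquad e^\alpha_\da\we\nabla\tilde\psi^\da=0~.
\end{equation}
These say that the supercovariant graviphoton field strength and the gravitino
field strength are self-dual. We have recovered eq.~(4.5) of [3].

For $N=4$, the field $\cA'$ describes the graviton, four gravitini, six
vectors, four spin-$\half$ fields and one scalar. This is the $N=4$ self-dual
multiplet of [3]. Equations (\ref{N2}) are joined by the spin-$\half$ and
scalar equations from the second and third lines of (\ref{L0}).

The $N=2$ SDYM multiplet can be added as well. Our proofs use only that the
functions of $\theta$ form a graded Poisson algebra, with the constants in
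degree zero and a non-degenerate invariant trace in degree eight. For a Lie
algebra $\mathfrak g$, replace $\theta^3,\dots,\theta^8$ by the algebra
$\mathbb R\oplus\mathfrak g\oplus\mathfrak g^*\oplus\mathbb R\tau$, with
degrees $0,2,4,6$. The only product of elements of positive degree is the
pairing of $\mathfrak g$ with $\mathfrak g^*$, times $\tau$. The bracket is
that of $\mathfrak g\ltimes\mathfrak g^*$, with $\tau$ central. The Leibniz
rule is just the invariance of the pairing. Then (\ref{L}) couples $N=2$ SDSG
to a $\mathfrak g$-valued multiplet with a vector, two spin-$\half$ fields and
one scalar. The $\mathfrak g$-component of (\ref{eom}) is
$\cE_{\dot1}\we\cE_{\dot2}\we\cF_{\mathfrak g}=0$, which is the SDYM condition
on the supergravity background.

\section{Concluding Remarks}

The $N=8$ SDSG is a Chern--Simons theory whose field equation says that the
curvature is a simple two-form. The metric, and with it the twistor space,
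appears only on shell. This is why one action covers every background. Eight
supersymmetries are singled out because the five-form is cubic in a field of
weight two, while the measure on $CP^1$ supplies two more units.

The scope of the results should be kept in mind. The action (\ref{S}) uses no
structure on space-time, but it does use the fibre $CP^{1|8}$. The reduction to
(\ref{L}) holds for smooth fields. The comparison with the twistor description
is made for regular solutions and at the level of Taylor series, without a
discussion of convergence. The transformations (\ref{susy}) are fixed by a
finite algebraic procedure, but we have not expanded them in components, and
we claim off-shell closure only for (\ref{gauge}).

Two questions remain. One is whether the gauging (\ref{LX}) arises as a chiral
limit of the full gauged theory of [19]. The other is whether a term can be
added to (\ref{S}) that restores the interactions of the opposite chirality
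while keeping background independence.

\section*{References}
{\small
\begin{enumerate}
\renewcommand{\labelenumi}{[\theenumi]}
\setlength{\itemsep}{0pt}
\item R.S.~Ward, Phil.~Trans.~Roy.~Soc.~Lond.~{\bf A315} (1985) 451.
\item H.~Ooguri and C.~Vafa, Nucl.~Phys.~{\bf B361} (1991) 469.
\item S.J.~Gates, Jr., H.~Nishino and S.V.~Ketov, {\it Extended supersymmetry
and self-duality in 2+2 dimensions}, Phys.~Lett.~{\bf B297} (1992) 99.
\item E.~Bergshoeff and E.~Sezgin, Phys.~Lett.~{\bf B292} (1992) 87.
\item W.~Siegel, Phys.~Rev.~{\bf D47} (1993) 2504, hep-th/9207043.
\item S.~Karnas and S.V.~Ketov, Nucl.~Phys.~{\bf B526} (1998) 597,
hep-th/9712151.
\item M.~Wolf, Class.~Quant.~Grav.~{\bf 24} (2007) 6287.
\item L.J.~Mason and M.~Wolf, {\it Twistor actions for self-dual
supergravities}, Commun.~Math.~Phys.~{\bf 288} (2009) 97, arXiv:0706.1941.
\item J.F.~Pleba\'nski, J.~Math.~Phys.~{\bf 18} (1977) 2511;
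S.G.~Gindikin, Funct.~Anal.~Appl.~{\bf 20} (1986) 238;
R.~Capovilla, J.~Dell, T.~Jacobson and L.~Mason, Class.~Quant.~Grav.~{\bf 8}
(1991) 41.
\item K.~Krasnov, Class.~Quant.~Grav.~{\bf 34} (2017) 095001;
K.~Krasnov and E.~Skvortsov, JHEP {\bf 08} (2021) 082;
K.~Krasnov, E.~Skvortsov and T.~Tran, JHEP {\bf 08} (2021) 076.
\item J.E.~Rosales-Quintero, arXiv:1505.01387.
\item Y.~Herfray, arXiv:1610.02343;
Y.~Herfray, K.~Krasnov and E.~Skvortsov, JHEP {\bf 01} (2023) 158.
\item M.~Ba\~nados, L.J.~Garay and M.~Henneaux, Nucl.~Phys.~{\bf B476} (1996)
611.
\item K.~Costello, arXiv:1610.04144.
\item B.V.~Fedosov, J.~Diff.~Geom.~{\bf 40} (1994) 213.
\item N.M.J.~Woodhouse, Class.~Quant.~Grav.~{\bf 2} (1985) 257;
E.~Sokatchev, Phys.~Rev.~{\bf D53} (1996) 2062;
R.~Boels, L.~Mason and D.~Skinner, JHEP {\bf 02} (2007) 014.
\item A.S.~Galperin, E.A.~Ivanov, V.I.~Ogievetsky and E.S.~Sokatchev,
{\it Harmonic Superspace}, Cambridge University Press (2001).
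\item D.-W.~Chiou, O.J.~Ganor, Y.P.~Hong, B.S.~Kim and I.~Mitra,
hep-th/0502076; D.-W.~Chiou, O.J.~Ganor and B.S.~Kim, hep-th/0512242.
\item B.~de~Wit, H.~Samtleben and M.~Trigiante, JHEP {\bf 06} (2007) 049.
\end{enumerate}}

\end{document}
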